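\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\WFb}{\operatorname{WF}_{\mathrm b}}
\newcommand{\Psib}{\Psi_{\mathrm b}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\loc}{\mathrm{loc}}
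\newcommand{\ang}[1]{\langle #1\rangle}

\title[Diffraction at corners by rescaling]{Diffraction at corners by rescaling:
a short proof of the geometric theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melrose, Vasy and Wunsch proved that when a nonfocusing wave strikes a
corner, its strongest singularities leave only along geometric rays. We give
a short proof of their theorem, for corners of any codimension and for
Dirichlet or Neumann conditions. We compare the solution with free waves and
show by rescaling that, at frequency $1/h$, the diffracted wave is produced
within distance $h^{1-\ep}$ of the corner. Apart from energy estimates, the
only result on boundary problems that we use is Vasy's theorem on propagation
along generalized broken bicharacteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its history}

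Let $X_0$ be an $n$-dimensional manifold with corners, with a Riemannian
metric that is smooth and nondegenerate up to the boundary. This paper
concerns the singularities of solutions of
\[
\Box u=(D_t^2-\Delta)u=0\quad\text{on } M_0=\RR\times X_0,
\]
where $\Delta\ge0$ carries Dirichlet or Neumann conditions. Singularities
follow bicharacteristics in the interior \cite{DH} and generalized
bicharacteristics at a smooth boundary \cite{MS}. At a corner, one incoming
ray can produce a whole family of outgoing rays. This diffraction was
computed by Sommerfeld \cite{So} for the wedge and by Cheeger and Taylor
\cite{CT} for cones, and it is the subject of Keller's geometric theory
\cite{Ke}. Lebeau \cite{Le}, for analytic singularities, and Vasy \cite{Va},
for smooth and Sobolev singularities, proved that propagation takes place
along generalized broken bicharacteristics. These curves conserve the
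momentum tangent to a corner but may leave it in any normal direction.

Those two theorems do not compare the strengths of the outgoing
singularities. Call an outgoing ray a \emph{geometric} continuation of an
incoming one if their directions are the asymptotic directions of a billiard
trajectory in the tangent cone that misses the corner. The remaining outgoing
rays are \emph{diffractive}, and one expects them to carry weaker
singularities. Results of this kind were obtained by G\'erard and Lebeau
\cite{GL} for plane analytic corners, by Melrose and Wunsch \cite{MW} for
cone points, and by Melrose, Vasy and Wunsch for edges \cite{MVW1} and then
for manifolds with corners \cite{MVW}. Later work treats elastic waves
\cite{Ka} and semiclassical problems at cone points \cite{Hi}. For the
fundamental solution, the result of \cite{MVW} reads as follows.

\begin{theorem}[Melrose--Vasy--Wunsch]\label{thm:intro}
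Suppose that a ray reaches a corner of codimension $k$ transversally to every
boundary hypersurface there, and place the pole of the fundamental solution
on this ray, close to the corner. On the diffractive continuations of the ray
that leave transversally, the fundamental solution is microlocally in
$H^{(k+1-n)/2-0}$.
\end{theorem}

Here $H^{s-0}$ means $H^{s-\ep}$ for every $\ep>0$. The overall regularity is
$H^{1-n/2-0}$, so the gain is $(k-1)/2$ derivatives. The main theorem of
\cite{MVW}, its Theorem~9.6, is a general statement about nonfocusing
solutions. We prove it as Theorem~\ref{thm:main}, and we prove the precise
form of Theorem~\ref{thm:intro} as Corollary~\ref{cor:fund}.

The proof in \cite{MVW} blows up the corner and constructs an edge-b
pseudodifferential calculus, together with a mixed differential calculus. It
establishes commutator estimates at radial, hyperbolic and glancing points,
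propagates coisotropic regularity, and ends with duality and interpolation.
We know of no other proof for corners. The one given here needs none of
these steps and uses no result of \cite{MVW}. It relies on extending the
metric across the boundary, so it does not recover the intermediate results
of \cite[\S7]{MVW} for general edge metrics.

\subsection{The hypothesis}

A hypothesis is needed because a wave aimed exactly at the corner is
diffracted at full strength. A wave is \emph{nonfocusing} relative to $H^s$
if it is a sum of angular derivatives, of any order, of functions in $H^s$.
Definition~\ref{def:nf} makes this precise.

We use one consequence of the condition. Remove the boundary and let the
incident wave travel freely through the place where the corner was. At
distance $R$ from that place, an angular derivative of a wave of frequency
$1/h$ costs a factor $R/h$. So the part of a nonfocusing wave of frequency
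$1/h$ has norm
\begin{equation}\label{eq:intro}
O\big((R/h)^Nh^{s+1/2}\big)
\end{equation}
in a tube of radius $R\ge h$ about the corner. When $R=h^{1-\ep}$, the number
$N$ affects the exponent only by $N\ep$.

\subsection{Structure of the proof}

To measure the solution on a diffractive ray, we pair it with a backward
solution launched along that ray. We replace both solutions by free waves,
cut off so as to vanish near the boundary. Each cutoff creates a source, and
the pairing becomes the interaction of the two sources. We split the sources
into small packets.

Consider two packets, and let $\ell$ be the sum of their distances from the
corner and from each other. If $\ell\gg h$, dilation by $1/\ell$ gives a
high-frequency problem for an almost constant metric. A ray joining the two
packets would show that the incoming and outgoing directions are
geometrically related. Hence there is no such ray, and the interaction is
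$O(h^\infty)$. The remaining pairs lie within $h^{1-\ep}$ of the corner. For
them, \eqref{eq:intro} and the energy estimate give the bound $O(h^{s-0})$.

The dilation changes the metric, so we need Vasy's theorem for a convergent
sequence of metrics. We deduce this from the theorem for one metric, by
adding a variable and placing the whole sequence on a single manifold.

Several ingredients are borrowed. Treating the commutator of a cutoff with a
free wave as a source is standard in scattering theory \cite{SZ}. The role of
$h/\ell$ as the true small parameter underlies the edge calculus of \cite{MW}
and is explicit in \cite{Hi}. Arguments by contradiction along rescaled
metrics appear, for example, in \cite{BZ}. Passing a smooth curve through a
rapidly convergent sequence is the device of the curve lemmas in \cite{KM}.

\subsection{Organization of the paper}

Section~\ref{sec:geom} contains the facts about rays, and
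Section~\ref{sec:seq} proves propagation for sequences of metrics.
Section~\ref{sec:free} proves \eqref{eq:intro}. The packet argument is in
Section~\ref{sec:corner}, and the main theorem is stated and proved in
Section~\ref{sec:main}. We take as known the basic properties of
b-pseudodifferential operators \cite[\S2]{Va} and microlocal analysis on
manifolds without boundary \cite{Ho,Zw}.

\section{Geometry: metric and bicharacteristics}\label{sec:geom}

\subsection{The local model}

Let $Y$ be a corner of codimension $k$ and put $W=\RR\times Y$. Near an
interior point of $Y$, choose coordinates $z=(x,y)$ that identify $X_0$ with
a neighborhood of the origin in
\[
X=[0,\infty)^k_x\times\RR^{n-k}_y,
\]
with $dx_i$ orthogonal to $dy_j$ along $Y=\{x=0\}$. After shrinking the
chart, extend the metric to a smooth metric $g$ on $\RR^n$ that is constant
outside a compact set. Put $M=\RR_t\times X$ and $\cO=(0,\infty)^k$. The
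length $|\cdot|$ and the maps $\sharp,\flat$ between covectors and vectors
refer to the constant metric $g(0)$.

Other metrics on $X$ will occur. All are smooth and bounded above and below
by multiples of $g(0)$. For each, $\Delta$ has form domain $H^1_0(X)$ in the
Dirichlet case and $H^1(X)$ in the Neumann case. The forward solution
operator of $\Box$ is
\[
Ef(t)=-\int_{-\infty}^t\frac{\sin\big((t-t')\sqrt\Delta\big)}{\sqrt\Delta}
\,f(t')\,dt',
\]
and its adjoint $E^*$ is the backward solution operator. Both commute with
time translations and have finite propagation speed. If $f$ is supported over
a bounded time interval $J$, then
\begin{equation}\label{eq:energy}
\|Ef\|_{L^2(J\times X)}\le|J|^2\|f\|,\qquad
\|Ef\|_{H^1(J\times X)}\le C_J\|f\|.
\end{equation}
Unmarked norms and pairings are those of spacetime $L^2$. We write $\tilde E$
for the forward solution operator of $g$ on $\RR^{1+n}$, with no boundary.

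\subsection{Bicharacteristics}

Write points as $m=(t,x,y)$ and covectors as $\theta=(\tau,\zeta)$, with
$\zeta=(\xi,\eta)$. The natural map from $T^*M$ to the b-cotangent bundle is
\[
\pi(m,\theta)=(m,\pi_m\theta),\qquad
\pi_m\theta=(\tau,x_1\xi_1,\dots,x_k\xi_k,\eta).
\]
Complex conjugation exchanges $\tau>0$ and $\tau<0$. We therefore work in
$\tau<0$, and identify a conic set there with its section $\tau=-1$. Let
\[
\Sigma=\{\tau=-1,\ |\zeta|_g=1\},\qquad \dot\Sigma=\pi(\Sigma),\qquad
\sH=\pa_t+\tfrac12H_{|\zeta|_g^2}.
\]

\begin{definition}
A \emph{ray} is a continuous curve $\gamma$ in $\dot\Sigma$, parametrized by
$t$, such that for all real smooth functions $a$ on the b-cotangent bundle
and all $t_1<t_2$,
\begin{equation}\label{eq:ray}
\frac{a(\gamma(t_2))-a(\gamma(t_1))}{t_2-t_1}\ge
\min\big\{\sH(a\circ\pi)(q):q\in\Sigma,\ \pi(q)\in\gamma([t_1,t_2])\big\}.
\end{equation}
The \emph{flow-out} $\Phi(S)$ of a set $S$ consists of $S$ and all points on
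forward rays starting in $S$.
\end{definition}

This is the integrated form of the inequality on lower derivatives that
defines generalized broken bicharacteristics in \cite[\S3.1]{MVW}. The curves
of \cite{Va} satisfy it; see also \cite[\S\S1--2]{Va2}.

The following facts are immediate from \eqref{eq:ray}. Over the interior,
rays are integral curves of $\sH$. Rays can be concatenated, so
$\Phi(\Phi(S))=\Phi(S)$. They are uniformly Lipschitz over compact sets.
Finally, suppose that metrics $g_j$ converge locally in $C^1$, and that rays
$\gamma_j$ of $g_j$ stay over a compact set. Then a subsequence converges
uniformly to a ray of the limit metric, by the Arzel\`a--Ascoli theorem and
the lower semicontinuity of the minimum in \eqref{eq:ray}.

Fix a \emph{hyperbolic} point $p\in\dot\Sigma$ over $m=0$. This means that
its tangential momentum $\eta_0$ satisfies
\[
\kappa^2:=1-|\eta_0|^2>0,\qquad \kappa>0.
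\]
The existence of one-sided velocities at $p$ is due to Lebeau \cite{Le}. We
need a uniform version.

\begin{lemma}\label{lem:vel}
Let $\gamma$ be a ray with $\gamma(0)=p$. On each side $\pm t>0$ on which it
is defined, there is a vector $v_\pm$ of length $\kappa$ with
\[
x(t)=tv_\pm+O(|t|^{3/2}),
\]
uniformly in $\gamma$. For the constant metric $g(0)$, the error vanishes for
all $t$.
\end{lemma}

\begin{proof}
Take $t>0$; the other side is the same. Along $\gamma$ we have $z=O(t)$ and
$\eta=\eta_0+O(t)$. So at all points of $\Sigma$ above $\gamma(t)$,
\[
|\xi|^2=\kappa^2+O(t),\qquad \sH x=\xi^\sharp+O(t).
\]
The function $\sigma=\sum x_i\xi_i$ is smooth on the b-cotangent bundle. At
the same points, $\sH\sigma=\kappa^2+O(t)$ and $\sH|x|^2=2\sigma+O(t^2)$.
Applying \eqref{eq:ray} to $\pm\sigma$, to $\pm|x|^2$ and to linear functions
of $x$ gives
\[
\sigma=\kappa^2t+O(t^2),\qquad |x|^2=\kappa^2t^2+O(t^3),\qquad
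|\dot x|^2\le\kappa^2+O(t)\ \text{ a.e.}
\]
Hence
\[
\int_0^t\Big|\dot x(t')-\frac{x(t)}t\Big|^2dt'
=\int_0^t|\dot x|^2\,dt'-\frac{|x(t)|^2}t=O(t^2).
\]
By Cauchy--Schwarz, $|x(t')/t'-x(t)/t|=O(t^{1/2})$ for $t/2\le t'\le t$.
Summing over dyadic intervals proves the estimate. For the constant metric,
every error term after $z=O(t)$ is zero.
\end{proof}

In particular, $v_\pm$ depend continuously on $\gamma$. The ray arrives
\emph{normally} if $v_-\in-\cO$, and leaves normally if $v_+\in\cO$. For
$|v|=\kappa$, put $\theta_v=(-1,v^\flat,\eta_0)$, and let $\gamma_v$ be the
integral curve of $\sH$ over $\RR^{1+n}$ with $\gamma_v(0)=(0,\theta_v)$. By
the lemma, a normal ray lies over the interior for a short time, and so
coincides there with $\gamma_{v_\pm}$. This time is uniform for $v_\pm$ in a
compact subset of $\pm\cO$.

As in \cite{MVW}, let $\cF_{I,p,\reg}$ be the union of the interior segments
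along which rays arrive normally at $p$, and let $\cF_{O,p,\reg}$ be the
corresponding outgoing set. Let $\cF_{I,p,\sing}$ consist of the points with
$t<0$ on rays that arrive at $p$ but not normally. The union of the sets
$\cF_{I,p,\reg}$ over all hyperbolic points $p$ over $W$ is $\cF_{I,\reg}$.
Only arbitrarily short segments of all these rays will matter.

\subsection{Geometric rays}

\begin{definition}\label{def:geom}
Velocities $v_\pm\in\pm\cO$ of length $\kappa$ are \emph{geometrically
related} if the constant metric $g(0)$ has a ray, defined for all $t$ and
with $\eta=\eta_0$, that never meets $\{x=0\}$ and is an interior straight
line with $\dot x=v_\pm$ for $\pm t\gg0$. We then also call points of
$\cF_{I,p,\reg}$ on $\gamma_{v_-}$ geometrically related to points of
$\cF_{O,p,\reg}$ on $\gamma_{v_+}$.
\end{definition}

\begin{remark}\label{rem:compare}
In \cite[\S3.4]{MVW} the relation is defined on the front face of the blow-up
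of $W$. An ``edge generalized broken bicharacteristic'' must run from the
incoming radial point over $-v_-/\kappa$ to the outgoing one over
$v_+/\kappa$. A ray as in Definition~\ref{def:geom} supplies such a curve.

Indeed, write $x=r\omega$ with $|\omega|=1$, and
$\xi\cdot dx=\xi_r\,dr+r\,\xi_\omega\cdot d\omega$. For the constant metric,
$r\sH$ acts on $(\omega,\xi_r,\xi_\omega)$ independently of $(t,r,y)$. Up to
a constant factor, this action is the vector field on the front face for
which \cite{MVW} imposes \eqref{eq:ray}. Project the ray to these variables,
with $\xi_\omega$ compressed at the boundary as by $\pi$, and use $\int dt/r$
as parameter. The resulting curve satisfies that inequality and is defined on
all of $\RR$. At its two ends,
$(\omega,\xi_r,\xi_\omega)\to(\pm v_\pm/\kappa,\pm\kappa,0)$, and these are
the required radial points. Thus points related in our sense are related in
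the sense of \cite{MVW}.
\end{remark}

Dilating by $1/\ell$ about the point $(0,y_0)$ of the corner gives, up to a
constant factor, the metric with coefficients
\[
g^{\ell,y_0}(x,y)=g(\ell x,\,y_0+\ell y).
\]
This family is smooth down to $\ell=0$.

\begin{lemma}\label{lem:noray}
Suppose that $v_\pm\in\pm\cO$ have length $\kappa$ and are not geometrically
related. Let $\cC\subset\cO\cup\{0\}$ be a closed cone containing neither
$-v_-$ nor $v_+$, and let $\Gamma_\pm$ be the closed ball of radius $\delta$
about $\theta_{v_\pm}$. The following holds for all small $\delta>0$. If
$0\le\ell\le\delta$ and $|y_0|\le\delta$, and if
\[
m=(0,x,0),\quad m'=(t',x',y'),\quad x,x'\in\cC,\quad
|x|+|x'|+|t'|+|y'|=1,
\]
then the flow-out of $\pi(\{m\}\times\Gamma_-)$ for $g^{\ell,y_0}$ does not
meet $\pi(\{m'\}\times\Gamma_+)$.
\end{lemma}

\begin{proof}
Otherwise let $\delta\to0$ and pass to a limit. We obtain $m,m'$ as above and
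a ray $\gamma$ of $g(0)$, possibly a single point, from $\pi(m,\theta_{v_-})$
to $\pi(m',\theta_{v_+})$. On it $\eta=\eta_0$. If $t'=0$, then $m=m'$, so
$x=x'\ne0$. This is an interior point, which forces the false equality
$v_-=v_+$. So $t'>0$.

Suppose that $\gamma$ meets $\{x=0\}$ at time $t_*$. If $t_*<t'$,
Lemma~\ref{lem:vel} gives $x(t)=(t-t_*)v$ for $t\ge t_*$, with $v\neq0$. Then
$x'\ne0$, so $m'$ is an interior point and the velocity there is $v=v_+$.
Hence $v_+\in\cC$, which is false. If $t_*>0$, we get $-v_-\in\cC$ in the
same way.

Thus $\gamma$ misses $\{x=0\}$, and $x,x'\in\cO$. The half-lines $x+tv_-$,
$t\le0$, and $x'+(t-t')v_+$, $t\ge t'$, stay in $\cO$. Attaching them to
$\gamma$ shows that $v_\pm$ are geometrically related, a contradiction.
\end{proof}

\section{Propagation for sequences of metrics}\label{sec:seq}

\subsection{A single metric}

Let $\Psib^r$ denote the properly supported b-pseudodifferential operators
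of order $r$. We write $q\notin\WFb^r(u)$ if $Au\in L^2_\loc$ for some
$A\in\Psib^r$ elliptic at $q$. Over the interior this is the usual
$\WF^r(u)$. Replacing $L^2$ by $H^1$, or by the dual of the form domain,
defines $\WFb^{1,r}$ and $\WFb^{-1,r}$.

\begin{theorem}[Vasy {\cite[Theorems 8.1 and 8.5]{Va}}]\label{thm:vasy}
On any smooth Riemannian manifold with corners, let $u\in H^1_\loc$ solve
$\Box u=f$ with Dirichlet or Neumann conditions. For every $r\in\RR$, the set
$\WFb^{1,r}(u)\setminus\WFb^{-1,r+1}(f)$ lies in the compressed
characteristic set. It is a union of generalized broken bicharacteristics
that are maximally extended in the complement of $\WFb^{-1,r+1}(f)$.
\end{theorem}

We use this in one form only. If $u$ vanishes for $t\ll0$ and $f\in
L^2_\loc$, then, in $\tau<0$,
\begin{equation}\label{eq:vasy}
\WFb^r(u)\subset\Phi\big(\WFb^{r-1}(f)\big).
\end{equation}
To see this, note that a vector field tangent to the boundary maps $H^1$ to
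$L^2$, and maps $L^2$ to the dual of the form domain. Hence
$\WFb^r(u)\subset\WFb^{1,r-1}(u)$ and $\WFb^{-1,r}(f)\subset\WFb^{r-1}(f)$. A
backward ray in $\WFb^{1,r-1}(u)$ cannot reach the times at which $u$
vanishes, so it must end at a point of $\WFb^{-1,r}(f)$.

\subsection{Wave packets}

Let $\lambda_j\to\infty$, let $m\in M$, and let $\Gamma$ be a compact subset
of $\{\tau<0\}$.

\begin{definition}
A sequence $f_j\in C_c^\infty(M^\circ)$ \emph{concentrates at} $(m,\Gamma)$
if the supports shrink to $m$, if $\|f_j\|=O(\lambda_j^C)$ for some $C$, and
if, for every neighborhood $\Gamma_1$ of $\Gamma$ and every $N$,
\[
|\hat f_j(\theta)|\le C_{N,\Gamma_1}(\lambda_j+|\theta|)^{-N}
\quad\text{for }\theta\notin\lambda_j\Gamma_1.
\]
\end{definition}

The point $m$ may lie on the boundary. Since $\tau\neq0$ on $\Gamma$,
\begin{equation}\label{eq:Dt}
\|(1+D_t^2)^{-N}f_j\|=O(\lambda_j^{C-2N})\quad\text{for all }N.
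\end{equation}

\begin{lemma}\label{lem:packet}
If $f_j$ concentrates at $(m,\Gamma)$ and $A\in\Psib^r$ has $\WF'(A)$
disjoint from $\pi(\{m\}\times\Gamma)$, then
$\|Af_j\|=O(\lambda_j^{-\infty})$.
\end{lemma}

\begin{proof}
We may compose $A$ on the right with a cutoff equal to $1$ near $m$ and of
small support. The local form of b-operators (\cite[\S18.3]{Ho},
\cite[\S2]{Va}, \cite[\S1]{Va2}) then gives
\[
Af(m_1)=\int e^{im_1\cdot\theta}a(m_1,\pi_{m_1}\theta)\hat f(\theta)\,d\theta
+A'f(m_1).
\]
Here $A'\in\Psib^{-\infty}$ has compactly supported kernel. The symbol $a$ is
supported over a small neighborhood of $m$ and has order $-\infty$ off
$\WF'(A)$. For $\theta/\lambda_j$ near $\Gamma$ we have
$|\pi_{m_1}\theta|\ge c\lambda_j$, so $a(m_1,\pi_{m_1}\theta)$ is
$O(\lambda_j^{-\infty})$. For other $\theta$, the factor $\hat f_j$ is
negligible. So the integral is $O(\lambda_j^{-\infty})$, uniformly in $m_1$.
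Finally, $A'(1+D_t^2)^N$ is bounded on $L^2$ for every $N$, and \eqref{eq:Dt}
applies.
\end{proof}

\subsection{A sequence of metrics}

\begin{proposition}\label{prop:seq}
Let $g_j\to g_\infty$ in $C^\infty(X)$, with all these metrics uniformly
comparable to $g(0)$, and let $E_j$ be the forward solution operator of
$g_j$. Let $f_j$ and $f_j'$ concentrate at $(m,\Gamma)$ and $(m',\Gamma')$.
If the flow-out of $\pi(\{m\}\times\Gamma)$ for $g_\infty$ misses
$\pi(\{m'\}\times\Gamma')$, then
\[
\ang{E_jf_j,f_j'}_{g_j}=O(\lambda_j^{-\infty}).
\]
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with
this property. After renumbering, and multiplying $f_j$ and $f_j'$ by a fixed
power of $\lambda_j$, we may therefore assume that
\[
\lambda_j\ge2^{j^2},\qquad
\|g_j-g_\infty\|_{C^j(|z|\le j)}\le2^{-j^2},\qquad
\|f_j\|,\ \|f_j'\|\le\lambda_j^{-1}.
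\]
Introduce a new tangential variable $\nu\in\RR$, with dual variable $\mu$.
Choose real $\varphi,\psi\in C_c^\infty((1,2))$ with $\varphi\ne0$,
$0\le\psi\le1$, and $\psi=1$ near $\supp\varphi$. Put
$\varphi_j(\nu)=\varphi(2^j\nu)$ and
\[
\mathbf g=d\nu^2+g_\infty+\sum_j\psi(2^j\nu)(g_j-g_\infty).
\]
This is a smooth metric on the manifold with corners $X\times\RR_\nu$. It
equals $d\nu^2+g_j$ near $\supp\varphi_j$.

Let $S$ and $S'$ be the copies of $\pi(\{m\}\times\Gamma)$ and
$\pi(\{m'\}\times\Gamma')$ in $\{\nu=\mu=0\}$, and let $\Phi$ now refer to
$\mathbf g$. For this metric $\sH\nu=\mu$ and $\sH\mu=O(|\nu|)$. By
Gronwall's inequality, a ray starting in $\{\nu=\mu=0\}$ stays there, and it
is then a ray of $g_\infty$. Thus $\Phi(S)\cap S'=\emptyset$.

For $i=0,1,2,\dots$, set
\[
\mathbf u_i=\sum_j(\pa_\nu^i\varphi_j)\,E_jf_j,\qquad
\mathbf f_i=\sum_j(\pa_\nu^i\varphi_j)\,f_j.
\]
By \eqref{eq:energy}, these sums converge in $H^1_\loc$ and in $L^2$
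respectively. Each $\mathbf u_i$ vanishes for $t\ll0$ and satisfies, with the
given boundary condition,
\begin{equation}\label{eq:system}
\Box_{\mathbf g}\mathbf u_i=\mathbf f_i+\mathbf u_{i+2}.
\end{equation}
Since $2^j\le\lambda_j^{1/j}$, the sequence $(\pa_\nu^i\varphi_j)f_j$
concentrates at $((m,0),\Gamma\times\{0\})$. Lemma~\ref{lem:packet} therefore
gives $\WFb^r(\mathbf f_i)\subset S$ for all $r$.

We claim that $\WFb^r(\mathbf u_i)\subset\Phi(S)$ in $\tau<0$, for all $i$
and all integers $r\ge0$. For $r=0$ these wavefront sets are empty. If the
claim holds for $r$ and all $i$, then \eqref{eq:vasy} and \eqref{eq:system}
give it for $r+1$ and all $i$.

Fix $N$. By the claim, there is a compactly supported $A\in\Psib^0$,
microlocally equal to the identity near $S'$, with
$(1+D_t^2)^NA\mathbf u_0\in L^2$. Now
\[
2^{-j}\|\varphi\|_{L^2(\RR)}^2\ang{E_jf_j,f_j'}_{g_j}
=\ang{\mathbf u_0,\varphi_jf_j'}
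=\ang{A\mathbf u_0,\varphi_jf_j'}+\ang{\mathbf u_0,(1-A^*)\varphi_jf_j'}.
\]
The first term on the right is $O(\lambda_j^{-2N})$ by \eqref{eq:Dt}. The
second is $O(\lambda_j^{-\infty})$ by Lemma~\ref{lem:packet}. As $N$ is
arbitrary and $2^j\le\lambda_j$, the proof is complete.
\end{proof}

\section{Free waves and nonfocusing}\label{sec:free}

This section takes place on $\RR^{1+n}$, with no boundary. The following is
the nonfocusing condition of \cite[\S6]{MVW}, written at one point.

\begin{definition}\label{def:nf}
A distribution $u$ is \emph{nonfocusing relative to $H^s$} at
$w'\in\cF_{I,\reg}$ if, for some $Q\in\Psi^0$ elliptic at $w'$, the
distribution $Qu$ is a finite sum of terms
\[
A_1\cdots A_Nu_0,\qquad N\ge0,\quad u_0\in H^s,
\]
where each $A_i\in\Psi^1$ has principal symbol vanishing on $\cF_{I,\reg}$.
\end{definition}

A family of functions $\phi$, depending on $h\in(0,1]$, is \emph{localized
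in} an open set $U\subset T^*\RR^{1+n}$ if $\|\phi\|=O(h^{-C})$ and
$\phi-a(m,hD)\phi=O(h^\infty)$ in the Schwartz space, for some $a\in
C_c^\infty(U)$. Its semiclassical wavefront set is $\WF_h(\phi)$. For
$\beta\in C_c^\infty((-\infty,0))$ put $\beta_h=\beta(hD_t)$. If $\phi\in
H^r_c$ does not depend on $h$ and $\tau\ne0$ on $\WF(\phi)$, then
$\|\beta_h\phi\|=O(h^r)$, and $\beta_h\phi$ is localized in any neighborhood
of $\WF(\phi)\cap\{\tau\in\supp\beta\}$.

The first lemma is the standard bound for a wave crossing a thin slab.

\begin{lemma}\label{lem:slab}
Let $\phi$ be a localized family, and suppose that $\tau^2=|\zeta|_g^2$ and
$\pa_{\xi_1}|\zeta|_g^2\ne0$ on $\WF_h(\phi)$. Then, for $0<R\le1$,
\[
\|\phi\|_{L^2(|x|\le R)}\le CR^{1/2}\big(\|\phi\|+h\|\Box\phi\|\big)
+O(h^\infty).
\]
\end{lemma}

\begin{proof}
By a microlocal partition of unity, we may assume that on the localization
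region $\tau^2-|\zeta|_g^2=e\cdot(\xi_1-b)$, with $e\ne0$ and with $b$ real
and independent of $\xi_1$. Let $P=D_{x_1}-h^{-1}b^w$, where $b^w$ is the
semiclassical Weyl quantization in the variables other than $x_1$.
Ellipticity of $e$ gives
$\|P\phi\|\le C(\|\phi\|+h\|\Box\phi\|)+O(h^\infty)$. Since $b^w$ is
symmetric, differentiating in $x_1$ shows that the squared $L^2$ norm of
$\phi$ on any slice $x_1=\text{const}$ is at most $C\|\phi\|\,\|P\phi\|$.
Integrate over $|x_1|\le CR$.
\end{proof}

Given $v\in\pm\cO$ of length $\kappa$, we shall take $T>0$ so small that
\begin{equation}\label{eq:T}
\text{no component of $\dot x$ vanishes on }\gamma_v([-3T,3T]).
\end{equation}
Let $\cT_R=\{|t|\le T/2,\ |x|\le R\}$. The precise form of \eqref{eq:intro},
for a source $f\in L^2_c$, is that for each $\beta$ there are $C,N$ with
\begin{equation}\label{eq:nf}
\|\beta_h\tilde Ef\|_{L^2(\cT_R)}\le C(R/h)^Nh^{s+1/2},\qquad 0<h\le R\le1.
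\end{equation}

\begin{lemma}\label{lem:nf}
Let $v\in-\cO$ satisfy \eqref{eq:T}, and let $w'\in\gamma_v([-2T,-T])$. There
is a conic neighborhood $V$ of $w'$ with the following property. Suppose that
$f\in L^2_c$ is, modulo $C_c^\infty$, a finite sum of terms
$BA_1\cdots A_Nu_0$, with $A_i$ and $u_0$ as in Definition~\ref{def:nf}, and
with $B\in\Psi^1$ compactly supported and $\WF'(B)\subset V$. Then $f$
satisfies \eqref{eq:nf}.
\end{lemma}

\begin{proof}
Take $V\subset\{t<-4T/5\}$ so small that all $\dot x_i$ stay negative, up to
time $T$, on the bicharacteristics starting in $V$. Let $\varphi(t)$ be
supported in $|t|<3T/4$ and equal to $1$ for $|t|\le2T/3$. In \eqref{eq:nf}
we may replace $\tilde Ef$ by $\varphi\tilde Ef$, at the cost of
$O(h^\infty)$. It is then enough to treat one term $BA_1\cdots A_Nu_0$.

Let $\Lambda$ be the canonical relation of pairs $(q,q')$ on a common null
bicharacteristic, with $q'\in V$ and $|t(q)|<4T/5$. Let $\cI^r$ be the space
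of Fourier integral operators of order $r-\frac12$ associated with $\Lambda$,
with compactly supported kernels. We use three standard facts (\cite{DH};
\cite[\S\S25.2, 25.3, 26.1]{Ho}). First, away from the diagonal $\tilde E$ is
a Fourier integral operator of order $-\frac32$, so $\varphi\tilde
EB\in\cI^0$. Second, elements of $\cI^r$ map $H^s$ to $H^{s-r}$. Third,
composition with a pseudodifferential operator multiplies principal symbols;
in particular $\Box\,\cI^r\subset\cI^{r+1}$.

The functions $x_1(q),\dots,x_k(q)$ have independent differentials on
$\Lambda$. Where they all vanish, $q'$ lies on a ray that arrives normally at
$W$, so $q'\in\cF_{I,\reg}$ and the principal symbol of $A_i$ vanishes at
$q'$. By Taylor's formula, this symbol, pulled back to $\Lambda$, equals
$\sum_jx_ja_j$ with $a_j$ smooth and homogeneous of degree one. Hence, for
$L\in\cI^r$,
\[
LA_i=L'+\sum_jx_jL_j,\qquad L'\in\cI^r,\quad L_j\in\cI^{r+1}.
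\]
Applying this $N$ times gives
\[
\varphi\tilde EBA_1\cdots A_Nu_0=\sum_{|\alpha|\le N}x^\alpha L_\alpha u_0,
\qquad L_\alpha\in\cI^{|\alpha|}.
\]
The family $\phi=\beta_hL_\alpha u_0$ has $\|\phi\|=O(h^{s-|\alpha|})$ and
$\|\Box\phi\|=O(h^{s-|\alpha|-1})$. By Lemma~\ref{lem:slab},
\[
\|x^\alpha\phi\|_{L^2(|x|\le R)}\le CR^{|\alpha|+1/2}h^{s-|\alpha|}
=C(R/h)^{|\alpha|+1/2}h^{s+1/2}.\qedhere
\]
\end{proof}

\section{Propagation past the corner}\label{sec:corner}

\begin{proposition}\label{prop:corner}
Let $v_\pm\in\pm\cO$ have length $\kappa$ and satisfy \eqref{eq:T}, and
suppose that they are not geometrically related. Let
$w_-\in\gamma_{v_-}([-2T,-T])$ and $w_+=\gamma_{v_+}(T)$. Then $w_-$ has a
conic neighborhood $V$ with the following property. If $f\in L^2_c(M^\circ)$
has $\WF(f)\subset V$ and satisfies \eqref{eq:nf}, then
$w_+\notin\WF^{s-0}(Ef)$.
\end{proposition}

\begin{proof}
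\emph{Step 1: choice of neighborhoods.} Consider the directions $x/|x|$ along
$\gamma_{v_-}([-3T,0))$ and $\gamma_{v_+}((0,3T])$. Their closure is a
compact subset of $\cO$ containing $\pm v_\pm/\kappa$. Choose $\chi_0\in
C^\infty(\RR^k\setminus0)$, homogeneous of degree zero, supported in $\cO$
and equal to $1$ near this closure. Put
\[
\cC=\{0\}\cup\supp d\chi_0.
\]
The other halves of the two bicharacteristics lie over $-\cO$. So for
$|t|\le3T$, each of them meets $\{x\in\cC\}$ only at $t=0$.

Take $\delta$ and $\Gamma_\pm$ from Lemma~\ref{lem:noray}, with $\delta$ so
small that $\Gamma_\pm$ are disjoint subsets of $\{\tau<0\}$. Let $\varphi\in
C_c^\infty(\RR^{1+n})$ equal $1$ near the origin. Choose its support in
$\{|t|<T/2,\ |t|+|x|+|y|<\delta/2\}$, and so small that the covectors of
$\gamma_{v_\pm}([-3T,3T])$ over it lie in the interior of $\Gamma_\pm$.

Let $f_\pm$ be families localized in small neighborhoods $U_\pm$ of $w_\pm$,
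and supported over $U_\pm$. Consider the free waves
\[
u_-=\tilde Ef_-,\qquad u_+=\tilde E^*f_+.
\]
By propagation of singularities without boundary, these are localized, for
$|t|\le5T/2$, as close to $\gamma_{v_\pm}$ as we wish once $U_\pm$ are small.
We fix $U_\pm$ so that, for these times:
\begin{enumerate}
\item[(a)] $\chi_0=1$ near $\supp f_\pm$, and $u_-=O(h^\infty)$ on
$\supp f_+$;
\item[(b)] on $\supp(1-\varphi)$, the functions $u_\pm$ and their derivatives
are $O(h^\infty)$ within a fixed distance of $\{x\in\cC\}$;
\item[(c)] over a neighborhood of $\supp\varphi$, $u_\pm$ is localized where
$\theta$ is in the interior of $\Gamma_\pm$;
\item[(d)] Lemma~\ref{lem:slab} applies to $u_+$, cut off smoothly to
$|t|<3T/4$.
\end{enumerate}

\emph{Step 2: reduction to a pairing.} Take $V$ small, and take $\beta$ equal
to $1$ near $-1$ and of small support, so that $\beta_hf$ is localized in
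$U_-$. Let $f_-$ be $\beta_hf$ multiplied by a cutoff that changes it by
$O(h^\infty)$. Let $B_h$ be a semiclassical operator of order zero, elliptic
at $w_+$, with kernel supported over $U_+$. Choose its microsupport to be a
compact subset of $U_+$ near which $\beta(\tau)=1$.

It suffices to prove that $\|B_hEf\|=O(h^{s-0})$. Since $E$ commutes with
$\beta_h$,
\[
\|B_hEf\|=\ang{Ef_-,f_+}+O(h^\infty),\qquad f_+=B_h^*\psi_h,
\]
for suitable $\psi_h$ with $\|\psi_h\|\le1$. Fix $0<\ep<1/2$ and put
\[
\rho=h^{1-\ep},\qquad R=h^{1-2\ep}.
\]
The hypothesis \eqref{eq:nf} bounds $u_-$ near the corner. For $u_+$, the
energy estimate gives $\|u_+\|_{H^1}=O(1)$ on bounded time intervals, hence
$\|u_+\|_{L^2}=O(h)$, and we apply Lemma~\ref{lem:slab}. The result is
\begin{equation}\label{eq:tubes}
\|u_-\|_{L^2(\cT_{3R})}=O(h^{s+1/2-2N\ep}),\qquad
\|u_+\|_{L^2(\cT_{3R})}=O(h^{3/2-\ep}).
\end{equation}

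\emph{Step 3: cutting off the free waves.} Let
$\chi(x)=\chi_0(x)\chi_1(|x|/\rho)$, where $\chi_1$ is smooth, vanishes on
$[0,\frac12]$ and equals $1$ on $[1,\infty)$. Then
$\pa^\alpha\chi=O(\rho^{-|\alpha|})$, and $\supp d\chi$ lies in
$\cC\cup\{|x|\le\rho\}$. The functions $\chi u_\pm$ vanish near $\pa M$, so
they satisfy both boundary conditions. With $G_\pm=[\Box,\chi]u_\pm$, we
therefore have
\[
Ef_-=\chi u_--EG_-,\qquad E^*f_+=\chi u_+-E^*G_+,
\]
and so
\begin{equation}\label{eq:green}
\ang{Ef_-,f_+}=\ang{\chi u_-,f_+}-\ang{G_-,\chi u_+}+\ang{EG_-,G_+}.
\end{equation}
Only times $|t|\le5T/2$ contribute here. The first term is $O(h^\infty)$ by
(a). By (b), we may replace $G_\pm$ by $F_\pm=\varphi G_\pm$, with error
$O(h^\infty)$.

Multiplication by a function that varies on the scale $\rho$ shifts
frequencies by $O(h^{-1+\ep/2})$, up to negligible errors. So, by (c), if $F$
is $u_\pm$ or a derivative of it, multiplied by such a function that is
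polynomially bounded and supported near $\supp\varphi$, then
\begin{equation}\label{eq:freq}
|\hat F(\theta)|\le C_K(h^{-1}+|\theta|)^{-K}\quad
\text{for $h\theta\notin\Gamma_\pm$ and all $K$.}
\end{equation}
Since $\Gamma_-\cap\Gamma_+=\emptyset$, the second term in \eqref{eq:green}
is also $O(h^\infty)$. Hence
\[
\ang{Ef_-,f_+}=\ang{EF_-,F_+}+O(h^\infty).
\]
Applying \eqref{eq:freq} to $u_\pm$, cut off to $\cT_{3R}$, shows that a
derivative costs a factor $Ch^{-1}$. Thus
\begin{equation}\label{eq:F}
\|F_\pm\|_{L^2(|x|\le2R)}\le C(\rho h)^{-1}\|u_\pm\|_{L^2(\cT_{3R})}
+O(h^\infty).
\end{equation}

Take a partition of unity made of lattice translates of a bump function of
width $\rho$, and use it to write $F_-=\sum_aF_{-,a}$ and
$F_+=\sum_bF_{+,b}$. There are $O(\rho^{-n-1})$ nonzero terms, and each
satisfies \eqref{eq:freq} uniformly. Choose points $(t_a,x_a,y_a)$ in
$\supp F_{-,a}$ and $(t_b,x_b,y_b)$ in $\supp F_{+,b}$, and put
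\[
\ell_{ab}=|x_a|+|x_b|+|t_a-t_b|+|y_a-y_b|\le\delta.
\]

\emph{Step 4: the pairs with $\ell_{ab}\ge R$.} We claim that
$\ang{EF_{-,a},F_{+,b}}=O(h^\infty)$, uniformly over these pairs. If not,
there are a number $K$, a sequence $h_j\to0$ and pairs $(a_j,b_j)$ for which
the pairing has modulus at least $h_j^K$. Put $\ell_j=\ell_{a_jb_j}$ and
change variables by
\[
(t,x,y)\mapsto\ell_j^{-1}(t-t_{a_j},\,x,\,y-y_{a_j}).
\]
The metric becomes $g_j=g^{\ell_j,y_{a_j}}$, and the frequency becomes
$\lambda_j=\ell_j/h_j\ge h_j^{-2\ep}$. The supports of the two packets now
have diameter $O(\rho/\ell_j)=O(h_j^\ep)$.

Pass to a subsequence along which $g_j\to g^{\ell,y_0}$, with
$\ell,|y_0|\le\delta$, and along which the supports shrink to points
$m=(0,x,0)$ and $m'=(t',x',y')$. Then $|x|+|x'|+|t'|+|y'|=1$. Also
$x,x'\in\cC$, because $\supp d\chi\subset\cC\cup\{|x|\le\rho\}$. By
\eqref{eq:freq}, the rescaled packets concentrate at $(m,\Gamma_-)$ and
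$(m',\Gamma_+)$.

Lemma~\ref{lem:noray} and Proposition~\ref{prop:seq} now show that the
rescaled pairing is $O(\lambda_j^{-\infty})=O(h_j^\infty)$. The original
pairing is $\ell_j^{n+3}$ times the rescaled one. This contradiction proves
the claim. As the number of pairs is polynomial in $1/h$, their sum is
$O(h^\infty)$.

\emph{Step 5: the pairs with $\ell_{ab}<R$.} For small $h$, both packets of
such a pair are supported in $|x|\le2R$ and in a common time interval of
length $2R$. By \eqref{eq:energy},
\[
|\ang{EF_{-,a},F_{+,b}}|\le4R^2\|F_{-,a}\|\,\|F_{+,b}\|.
\]
Each index belongs to $O((R/\rho)^{n+1})$ such pairs, and the supports have
bounded overlap. By Cauchy--Schwarz and \eqref{eq:F}, the sum over these
pairs is at most
\[
C(R/\rho)^{n+3}h^{-2}\,\|u_-\|_{L^2(\cT_{3R})}\|u_+\|_{L^2(\cT_{3R})}
+O(h^\infty).
\]
Since $R/\rho=h^{-\ep}$, the bounds \eqref{eq:tubes} give
\[
\|B_hEf\|=O\big(h^{s-(n+4+2N)\ep}\big).
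\]
Neither $B_h$ nor $N$ depends on $\ep$, so this proves the proposition.
\end{proof}

\section{Geometric theorem}\label{sec:main}

We can now prove \cite[Theorem~9.6]{MVW}. Hypothesis (i) below is the
pointwise form of the first hypothesis there. By Remark~\ref{rem:compare},
the second hypothesis there implies (ii). In (iii) we measure b-regularity
relative to $L^2$; the condition relative to $H^1$, of order $s-1$ or more,
implies it.

\begin{theorem}\label{thm:main}
Let $u\in H^1_\loc(M_0)$ solve $\Box u=0$ with Dirichlet or Neumann boundary
conditions. Let $p$ be a hyperbolic point over $W$, let $w\in\cF_{O,p,\reg}$,
and let $s\in\RR$. Suppose that
\begin{enumerate}
\item[(i)] $u$ is nonfocusing relative to $H^s$ at each point of
$\cF_{I,p,\reg}$;
\item[(ii)] no point of $\cF_{I,p,\reg}$ that is geometrically related to $w$
lies in $\WF^s(u)$;
\item[(iii)] $\WFb^s(u)\cap\cF_{I,p,\sing}=\emptyset$.
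\end{enumerate}
Then $w\notin\WF^{s-0}(u)$. The hypotheses are needed only on an arbitrarily
short time interval before $p$.
\end{theorem}

\begin{proof}
Use the model of Section~\ref{sec:geom}, and let $\varphi_0(z)$ be a cutoff
in the chart, equal to $1$ near the origin. For $T>0$, let $\vartheta_T(t)$
be smooth, zero for $t\le-2T$ and one for $t\ge-T$. Put
\[
f_T=\varphi_0[\Box,\vartheta_T]u\in L^2_c(M),\qquad
\Omega_T=\WFb^s(u)\cap\{-2T\le t\le-T\}.
\]
Then $\WFb^{s-1}(f_T)\subset\Omega_T$. Fix a small $T_1>0$. By finite
propagation speed, for all $T\le T_1$ we have $u=Ef_T$ when $-T<t<3T_1$ and
$z$ lies in a fixed neighborhood of the origin. For small $T_1$, every ray
considered below stays over this neighborhood.

Let $K$ be the set of velocities $v_-$ of rays that start in $\Omega_{T_1}$
and end at $p$. These rays form a compact family, so $K$ is compact by
Lemma~\ref{lem:vel}. By (iii), they all arrive normally, so $K\subset-\cO$.
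Let $v_+$ be the velocity of the outgoing ray through $w$. Choose $T<T_1/3$
so small that \eqref{eq:T} holds for every $v\in K\cup\{v_+\}$, and so that
any ray arriving at $p$ with velocity $v\in K$ agrees with $\gamma_v$ on
$[-3T,0)$. By interior propagation, we may assume that $w=\gamma_{v_+}(T)$.

Let $S$ be the set of points of $\Omega_T$ from which a ray leads to $p$. By
\eqref{eq:vasy}, applied to $Ef_{T_1}$, such a ray can be prolonged backward
to start in $\Omega_{T_1}$. Its velocity at $p$ therefore lies in $K$. Hence
\[
S=\WF^s(u)\cap\{\gamma_v(t):v\in K,\ -2T\le t\le-T\}.
\]
This is a compact subset of $\cF_{I,p,\reg}$. By (ii), none of its points is
geometrically related to $w$.

Each point of $S$ has a conic neighborhood to which Lemma~\ref{lem:nf} and
Proposition~\ref{prop:corner} both apply, and on which the operator $Q$ given
by (i) is elliptic. Choose finitely many $Q_i\in\Psi^0$, each microsupported
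in one such neighborhood and with kernel compactly supported in the interior,
whose sum is microlocally the identity near $S$. Write
\[
f_T=f_0+\sum_iQ_if_T.
\]
A microlocal parametrix for $Q$ gives $Q_if_T=BQu$ modulo $C_c^\infty$, with
$B\in\Psi^1$ and $\WF'(B)\subset\WF'(Q_i)$. By (i) and Lemma~\ref{lem:nf},
$Q_if_T$ satisfies \eqref{eq:nf}. Proposition~\ref{prop:corner} then gives
$w\notin\WF^{s-0}(EQ_if_T)$.

Finally, $\WFb^{s-1}(f_0)\subset\Omega_T\setminus S$. A ray from $\Omega_T$
to $w$ must follow $\gamma_{v_+}$ on $(0,T]$. It therefore passes through
$p$, and so starts in $S$. By \eqref{eq:vasy}, $w\notin\WF^s(Ef_0)$. Adding
the pieces proves the theorem.
\end{proof}

Hypothesis (i) served only to give \eqref{eq:nf} for the sources $Q_if_T$.
For the fundamental solution this bound can be read off directly. We obtain
\cite[Corollary~9.8]{MVW}, which is the precise form of
Theorem~\ref{thm:intro}.

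\begin{corollary}\label{cor:fund}
Let $\gamma_v$ arrive normally at $p$. For $t_o<0$ sufficiently close to
zero, let $o=(t_o,z_o)$ be the base point of $\gamma_v(t_o)$, and let $u_o$
be the forward fundamental solution with pole $o$. If $w\in\cF_{O,p,\reg}$ is
not geometrically related to $\gamma_v(t_o)$, then
\[
w\notin\WF^{(k+1-n)/2-0}(u_o).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:vel}, any ray from $o$ to $p$ has velocity
$v+O(|t_o|^{1/2})$ at $p$, and so stays in the interior until it arrives. By
uniqueness of short geodesics, it is $\gamma_v$.

We first pass to an $H^1$ solution. Fix an integer $d>n$. The operator
$D_t^{4d}+\Box^{2d}$ is elliptic, so there is $f_o\in L^2_c$, supported near
$o$ and singular only at $o$, with
$(D_t^{4d}+\Box^{2d})f_o-\delta_o\in C_c^\infty$. Put $u=Ef_o$. Away from
$\supp f_o$, the difference $u_o-D_t^{4d}u$ is the forward solution for a
smooth source, so it has no wavefront set at $w$ by \eqref{eq:vasy}. It
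therefore suffices to prove $w\notin\WF^{s-0}(u)$ for $s=(k+1-n)/2+4d$.

By \eqref{eq:vasy}, the singularities of $u$ lie on rays from $o$. Hence (ii)
and (iii) hold shortly before $p$, and the set $S$ in the preceding proof
lies on $\gamma_v$. Along $\gamma_v$, interior propagation shows that $u$
agrees microlocally with $\tilde Ef_o$, which is conormal to the light cone
of $o$. Each $\tilde EQ_if_T$ is then conormal of the same order. Modulo a
smooth function, and for $|t|\le 2T/3$, it has the form
\[
\int e^{i\lambda(t-t_o-\dist(z,z_o))}a(z,\lambda)\,d\lambda,
\]
with $a$ a symbol of order $(n-3)/2-4d$. Plancherel's theorem in $t$ gives
\[
\|\beta_h\tilde EQ_if_T\|_{L^2(\cT_R)}\le CR^{k/2}h^{1-n/2+4d}
=C(R/h)^{k/2}h^{s+1/2}.
\]
This is \eqref{eq:nf}, so the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} N. Burq and C. Zuily, \emph{Laplace eigenfunctions and damped
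wave equation II: product manifolds}, arXiv:1503.05513.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by
conical singularities I, II}, Comm. Pure Appl. Math. \textbf{35} (1982),
275--331, 487--529.

\bibitem{DH} J. J. Duistermaat and L. H\"ormander, \emph{Fourier integral
operators II}, Acta Math. \textbf{128} (1972), 183--269.

\bibitem{GL} P. G\'erard and G. Lebeau, \emph{Diffusion d'une onde par un
coin}, J. Amer. Math. Soc. \textbf{6} (1993), 341--424.

\bibitem{Hi} P. Hintz, \emph{Semiclassical propagation through cone points},
arXiv:2101.01008.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial
differential operators III, IV}, Springer, 1985.

\bibitem{Ka} V. Katsnelson, \emph{Diffraction of elastic waves by edges},
arXiv:1611.06994.

\bibitem{Ke} J. B. Keller, \emph{Geometrical theory of diffraction}, J. Opt.
Soc. Amer. \textbf{52} (1962), 116--130.

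\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The convenient setting of
global analysis}, Amer. Math. Soc., 1997.

\bibitem{Le} G. Lebeau, \emph{Propagation des ondes dans les vari\'et\'es \`a
coins}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 429--497.

\bibitem{MS} R. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary
value problems I, II}, Comm. Pure Appl. Math. \textbf{31} (1978), 593--617;
\textbf{35} (1982), 129--168.

\bibitem{MVW1} R. Melrose, A. Vasy and J. Wunsch, \emph{Propagation of
singularities for the wave equation on edge manifolds}, Duke Math. J.
\textbf{144} (2008), 109--193.

\bibitem{MVW} R. Melrose, A. Vasy and J. Wunsch, \emph{Diffraction of
singularities for the wave equation on manifolds with corners}, Ast\'erisque
\textbf{351} (2013). Numbering follows arXiv:0903.3208.

\bibitem{MW} R. Melrose and J. Wunsch, \emph{Propagation of singularities for
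the wave equation on conic manifolds}, Invent. Math. \textbf{156} (2004),
235--299.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the
distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991),
729--769.

\bibitem{So} A. Sommerfeld, \emph{Mathematische Theorie der Diffraction},
Math. Ann. \textbf{47} (1896), 317--374.

\bibitem{Va} A. Vasy, \emph{Propagation of singularities for the wave
equation on manifolds with corners}, Ann. of Math. (2) \textbf{168} (2008),
749--812; correction, \textbf{177} (2013), 783--785.

\bibitem{Va2} A. Vasy, \emph{Diffraction at corners for the wave equation on
differential forms}, arXiv:0906.0738.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc.,
2012.

\end{thebibliography}

\end{document}
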